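\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\title[Sharp estimates for infinite-modal maps]{Sharp estimates for the physical measures of infinite-modal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

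\begin{document}

\begin{abstract}
We study families of circle maps with infinitely many critical points that model the unfolding of a double saddle-focus connection. They are known to have an absolutely continuous physical measure for a set of parameters of positive measure. We show that if the critical points lie within $\ep$ of a singularity of exponent $\alpha\in(0,1)$, then the small parameters without such a measure form a set of measure $O(\ep^{2-\alpha})$, and that this bound is attained. The parameters violating the Collet--Eckmann condition have measure of exact order $\ep^{2-\alpha}|\log\ep|$. The physical measures mix exponentially and satisfy the Central Limit Theorem. Their densities vary in $L^1$ with modulus of continuity $t^{1/2}|\log t|$, and this modulus is optimal.
\end{abstract}

\maketitle

\section{Introduction}

To understand a family of dynamical systems statistically is to know, for most parameters, how time averages behave along most orbits. The \emph{basin} of an invariant probability $\nu$ is the set of points along whose orbits the time average of every continuous function converges to its integral with respect to $\nu$. The measure is \emph{physical} if its basin has positive Lebesgue measure.

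For one-dimensional maps with critical points, attracting cycles and chaotic behavior are interlaced in parameter space. Jakobson \cite{Ja} proved that quadratic maps have absolutely continuous physical measures for a positive measure set of parameters. Benedicks and Carleson \cite{BC1,BC2} obtained this by excluding parameters according to the behavior of the critical orbit; see \cite{Ts,GS} for general families. For some circle maps with finitely many critical points, the good parameters are known to have asymptotically full measure as the expansion grows \cite{Ta,TW}.

Maps with \emph{infinitely many} critical points arise as one-dimensional models for flows near a double homoclinic connection of a saddle-focus. Pacifico, Rovella and Viana \cite{PRV} found a positive measure set of parameters for which all critical values of these maps have positive Lyapunov exponent. Ara\'ujo and Pacifico \cite{AP} proved that, for a positive measure set of parameters, there is an absolutely continuous invariant probability whose basin has full measure. They also obtained exponential decay of correlations, the Central Limit Theorem, and continuity of the density and of the entropy on that set. As far as we know, these are the strongest results available for this family.

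They leave two questions open: \emph{how many parameters are lost}, and \emph{how fast does the physical measure change}? The aim of this paper is to answer both with matching upper and lower bounds. The proofs do not use the results of \cite{PRV,AP}.

We state the results in Subsections~\ref{ss:family} to~\ref{ss:variation} and outline the argument in Section~\ref{s:idea}. Section~\ref{s:aux} contains the local estimates. The excluded parameters are counted in Section~\ref{s:count}, and most of them are recovered in Section~\ref{s:fold}. The invariant density is constructed in Section~\ref{s:density} and studied in Section~\ref{s:variation}. In Section~\ref{s:optimal} we show that its modulus of continuity cannot be improved.

\subsection{Statement of the results}\label{ss:family}

Let $\bS^1=\bR/2\mathbf Z$, and write $|z|$ for the distance from $z$ to $0$. We denote Lebesgue measure by $\lambda$, both on $\bS^1$ and on parameters. Fix $a,\beta>0$ and $0<\alpha<1$, and let
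\[
\hat f(z)=a\sgn(z)\,|z|^\alpha\sin\big(\beta\log(1/|z|)\big).
\]
The critical points of $\hat f$ near $0$ are $x_k=\hat x e^{-k\pi/\beta}$ and $x_{-k}=-x_k$, for a constant $\hat x>0$ and large $k$. Choose a large $k_0$ such that $x_{k_0}$ is a local minimum, and set
\[
\ep=\frac{2x_{k_0}}{1+e^{-\pi/\beta}},\qquad \gamma=\frac{3-\alpha}2 .
\]
Fix also $L\ge\tilde\sigma\ge100$ and put $\sigma=\sqrt{\tilde\sigma}$.

Let $\ep\le m\le1$. A family $(f_\mu)_{|\mu|\le m}$ of maps $\bS^1\setminus\{0\}\to\bS^1$, of class $C^2$ in $(\mu,z)$, is \emph{admissible} if the following hold for some $\hat y\in[x_{k_0}+\ep^\gamma,\ep)$.
\begin{enumerate}
\item[(F1)] $f_0=\hat f$ on $0<|z|\le\hat y$, and $f_\mu(z)=f_0(z)+\mu\sgn(z)$ on $0<|z|\le\ep$.
\item[(F2)] On $|z|\ge\ep$ the map $f_0$ agrees with a circle map $\tilde f$ such that $\tilde f(0)=0$ and $\tilde\sigma\le\tilde f'\le L$. In this region $f_\mu'\ge\tilde\sigma$, $|\partial_\mu f_\mu|\le2$, and all partial derivatives of order one and two are bounded by $L$.
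\item[(F3)] On each of the two intervals $\hat y\le|z|\le\ep$ we have $f_0'\ge\tilde\sigma$, $|f_0''|\le\ep^{-\gamma}f_0'$ and $\int f_0'\le L\ep^\alpha$.
\end{enumerate}

For $m=\ep$ this is the construction of \cite{PRV,AP}, with explicit bounds in (F2) and (F3). In \cite{AP} the interpolation between $\hat f$ and $\tilde f$ is only required to be smooth and monotone. Some quantitative condition is needed, since a nearly flat interpolation can create an attracting fixed point for a definite proportion of the parameters. Condition (F3) is mild: interpolating $\log f_0'$ over a length comparable to $\ep$ gives $|f_0''/f_0'|=O(\ep^{-1}|\log\ep|)$, while $\gamma>1$.

\emph{In all statements the family is admissible and $\ep$ is small enough in terms of $a,\alpha,\beta,\tilde\sigma,L$.} The constants in Theorems~\ref{t:A} and~\ref{t:B} depend only on these five numbers. The constants in the later statements may depend on the family, but not on $\mu$.

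\subsection{Abundance of absolutely continuous invariant measures}

\begin{maintheorem}\label{t:A}
There are constants $C,b>0$ and a set $S\subset[-m,m]$ with the following properties. For every $\mu\in S$ the map $f_\mu$ has an absolutely continuous invariant probability $\nu_\mu$ whose basin has full Lebesgue measure, and
\[
\lambda([-m,m]\setminus S)\le
\begin{cases}
C\ep^{2-\alpha}&\text{if }m\le|\log\ep|^{-b},\\
C\ep^{2-\alpha}|\log\ep|&\text{for every }m\le1.
\end{cases}
\]
If $m\ge C\ep^\alpha$, then the parameters for which $f_\mu$ has an attracting fixed point form a set of measure at least $C^{-1}\ep^{2-\alpha}$.
\end{maintheorem}

Thus for $C\ep^\alpha\le m\le|\log\ep|^{-b}$ the set of parameters where the conclusion fails has measure \emph{of exact order} $\ep^{2-\alpha}$. In the range $[-\ep,\ep]$, where \cite{AP} asserts positive measure, the conclusion holds for all but a proportion $O(\ep^{1-\alpha})$ of the parameters.

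We also determine the size of the set considered in \cite{PRV}. Let $CE$ be the set of parameters satisfying the Collet--Eckmann condition
\[
\big|(f_\mu^n)'(f_\mu(x_k))\big|\ge\sigma^n\qquad\text{for all }n\ge1\text{ and }|k|\ge k_0 .
\]

\begin{maintheorem}\label{t:B}
There is a set $S_0\subset S\cap CE$ such that, for every $m\in[\ep,1]$,
\[
C^{-1}\ep^{2-\alpha}|\log\ep|\le\lambda([-m,m]\setminus CE)\le\lambda([-m,m]\setminus S_0)\le C\ep^{2-\alpha}|\log\ep| .
\]
\end{maintheorem}

In particular, the first bound in Theorem~\ref{t:A} is out of reach of any construction that keeps only parameters in $CE$.

Some questions remain. For $m=\ep$ we only know that the exceptional set has order between $\ep^{2/\alpha-1}$ and $\ep^{2-\alpha}$. For $m$ of order one our two bounds differ by the factor $|\log\ep|$. We do not describe the dynamics for typical parameters outside $S$.

\subsection{Densities, decay of correlations and Central Limit Theorem}

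Write $h_\mu=d\nu_\mu/d\lambda$.

\begin{maintheorem}\label{t:C}
There are $C>0$ and $\vartheta<1$ such that the following hold for every $\mu\in S$.
\begin{enumerate}
\item $h_\mu\ge C^{-1}$, and $\nu_\mu(E)\le C\lambda(E)^{1/2}$ for every measurable set $E$. Hence $h_\mu\in L^q$ for all $q<2$. However $h_\mu\notin L^2$.
\item For bounded $\varphi$ and Lipschitz $\psi$,
\[
\Big|\int(\varphi\circ f_\mu^n)\,\psi\,d\nu_\mu-\int\varphi\,d\nu_\mu\int\psi\,d\nu_\mu\Big|\le C\vartheta^n\|\varphi\|_\infty\|\psi\|_{\rm Lip}.
\]
For H\"older $\psi$ the decay is also exponential, and the Central Limit Theorem holds. The variance is positive unless $\psi-\int\psi\,d\nu_\mu$ is a coboundary in $L^2(\nu_\mu)$.
\item $\log|f_\mu'|\in L^1(\nu_\mu)$, and the entropy $H(\mu)$ of $\nu_\mu$ satisfies $H(\mu)=\int\log|f_\mu'|\,d\nu_\mu\ge\frac13\log\sigma$.
\end{enumerate}
\end{maintheorem}

\subsection{Variation of densities and of entropy}\label{ss:variation}

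\begin{maintheorem}\label{t:D}
For all $\mu,\tilde\mu\in S$ with $|\mu-\tilde\mu|\le t\le1/2$,
\[
\|h_\mu-h_{\tilde\mu}\|_{1}\le C\,t^{1/2}|\log t| .
\]
Conversely, for every set $S_1\subset S_0$ of positive measure,
\[
\liminf_{t\to0}\ \frac{\sup\{\|h_\mu-h_{\tilde\mu}\|_1:\ \mu,\tilde\mu\in S_1,\ |\mu-\tilde\mu|\le t\}}{t^{1/2}|\log t|}>0 .
\]
\end{maintheorem}

\begin{maincorollary}\label{c:E}
For $\mu,\tilde\mu\in S$ with $|\mu-\tilde\mu|\le t\le1/2$ we have $|H(\mu)-H(\tilde\mu)|\le Ct^{1/2}|\log t|^2$.
\end{maincorollary}

The closest quantitative result concerns smooth unimodal maps and is due to Baladi, Benedicks and Schnellmann \cite{BBS}. They bound the variation of the integral of a $\frac12$-H\"older observable by $t^{1/2}|\log t|^\Gamma$, for any $\Gamma>4$. They also prove a lower bound $t^{1/2}$ along sequences converging to a Misiurewicz--Thurston parameter. Theorem~\ref{t:D} deals with the $L^1$ norm, and for this norm it identifies the power of the logarithm. For statistical stability in the presence of finitely many critical points and singularities, see \cite{AGL}.

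\section{Idea of the proof}\label{s:idea}

Put $\tau=\ep^{2-\alpha}$. Up to a constant, this is the length of the largest interval on which $f_\mu$ contracts. Suppose that, as $\mu$ varies, the $n$th iterate of a critical value crosses a critical point with speed $s$. The passage is harmless at distances larger than about $\sigma^n\tau/s$, so the crossing costs a set of parameters of measure about $\sigma^n\tau/s^2$.

The square makes this cost easy to sum. Estimating the sum of $s^{-1}$ over all crossings would require distortion bounds in parameter space. The sum of $s^{-3/2}$ can be bounded just by counting itineraries. We therefore cut orbits into \emph{symbols}, each of which is either one expanding iterate or a whole binding period. Each symbol carries a guaranteed expansion, and two parameters with the same itinerary separate at the guaranteed rate.

The infinitely many critical points produce two logarithmic losses. The first comes from the many critical points that one orbit can hit. It disappears when lengths are measured with a weight $\kappa$ that grows near $0$. The second comes from the many critical orbits that can hit one critical point. This loss is real for the set $CE$. However, most of these orbits recover, except near a single fold in parameter space.

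For good parameters the same symbols define an induced expanding map. The invariant density is a regular part plus square-root spikes at the postcritical points. When the parameter moves by $t$, each of about $|\log t|$ spikes changes the density by $t^{1/2}$ in $L^1$.

Several ingredients are borrowed. Binding periods come from \cite{BC1,BC2}, and our form of them is close to \cite{NS,BLS}. Distortion sums as in Lemma~\ref{l:shadow} are used in \cite{Ts,GS}. Section~\ref{s:density} combines bounded variation estimates \cite{LY,ALV} with a tower and a coupling argument \cite{Yo}. The description of densities by spikes appears in \cite{Ru,BBS}. The telescoping argument in Section~\ref{s:variation} is the one behind Keller's modulus $t|\log t|$ for piecewise expanding maps \cite{Ke}.

\section{Auxiliary lemmas}\label{s:aux}

Until further notice, the constants $C$ and those implicit in $\lesssim,\gtrsim,\asymp$ depend only on $a,\alpha,\beta,\tilde\sigma,L$. We fix a large number $K$ depending on the same data, and then take $\ep$ small. The constants of this section, and those in any inequality displaying $K$, do not depend on $K$. We often write $f$ for $f_\mu$.

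\subsection{Local geometry}

Let $\cC=\{x_k:|k|\ge k_0\}$ and $d(x)=\dist(x,\cC)\le|x|$. The \emph{outer region} is $O=\{|x|>\hat y\}$. The \emph{central region} $0<|x|\le\hat y$ is partitioned into intervals $I_c$, $c\in\cC$, according to the nearest critical point. Put
\[
A_c=|c|^{\alpha-2},\qquad\kappa_c=(\ep/|c|)^{1/10}>1,\qquad u_c=\hat f(|c|).
\]
Then $f_\mu(c)=\sgn(c)(\mu+u_c)$ and $|u_c|\asymp|c|^\alpha$. Moreover $\tau A_c\ge\kappa_c^{10}$, and $\sum_c\kappa_c^{-s}$ is bounded for each fixed $s>0$.

We have $|\hat f'(x)|=a\sqrt{\alpha^2+\beta^2}\,|x|^{\alpha-1}|\sin(\beta\log|x/c|)|$, and on $I_c$ the number $|\beta\log|x/c||$ stays below a constant smaller than $\pi$. Hence
\begin{equation}\label{e:quad}
|f'(x)|\asymp A_c|x-c|,\qquad|f(x)-f(c)|\asymp A_c|x-c|^2,\qquad|f''(x)|\lesssim A_c\qquad(x\in I_c).
\end{equation}
Let $\kappa=\kappa_c$ on $I_c$, $\kappa=1$ on $O$, and $\kappa(0)=\infty$. This function is non-increasing in $|x|$ and comparable to $\max\{1,\ep/|x|\}^{1/10}$. Define
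\[
\ell(x)=\min\{d(x),\ep^\gamma\},\qquad\chi(x)=\min\Big\{1,\frac{\ell(x)\kappa(x)^2}{K\tau}\Big\},\qquad\chi(0)=0 .
\]
On $O$ we have $\ell=\ep^\gamma$ and $\chi=1$, because $\tau\ep^{-\gamma}=\ep^{(1-\alpha)/2}$ is small. Each of $\ell,\kappa,\chi$ varies by a bounded factor on the ball $B(x,\ell(x)/2)$. From \eqref{e:quad} and (F1)--(F3) we get
\begin{gather}
|f''|\lesssim|f'|/\ell,\qquad|\partial_\mu f'|\lesssim|f'|,\qquad|\partial_\mu f|\le2,\label{e:dist}\\
A_c|x-c|\ge K\kappa_c^8\,\chi(x)\qquad(x\in I_c).\label{e:chi}
\end{gather}

For $c\in\cC$ write $v_n=v_n(c,\mu)=f_\mu^{n+1}(c)$ and $D_n=D_n(c,\mu)=|(f_\mu^n)'(v_0)|$. Consider the condition
\begin{equation}\tag{$G_n$}
D_n\,\chi(v_n)\ge\sigma^n\kappa_c^{-2}.
\end{equation}
\emph{We define $S$ as the set of parameters for which $(G_n)$ holds for all $c\in\cC$ and all $n\ge0$.}

\begin{lemma}[Shadowing]\label{l:shadow}
There is $\theta\in(0,1/20)$ with the following property. Let $v$ be any point, $v_j=f_\mu^j(v)$ and $D_j=|(f_\mu^j)'(v)|$. Assume $\ell(v_j)>0$ for $j<p$, and set
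\[
M=\sum_{0\le j<p}\frac{D_j}{\ell(v_j)},\qquad T=\sum_{0\le j\le p}\frac1{D_j}.
\]
If $rM\le\theta$, $|y-v|\le r$ and $|\tilde\mu-\mu|\le r/T$, then for $j\le p$
\begin{gather*}
|f_{\tilde\mu}^j(y)-v_j|\le10rD_j,\qquad|\partial_\mu f^j_{\tilde\mu}(y)|\le8TD_j,\\
\Big|\log\frac{(f_{\tilde\mu}^j)'(y)}{(f_\mu^j)'(v)}\Big|\le CrM\le\log2,\qquad|(f^j_{\tilde\mu})''(y)|\lesssim MD_j.
\end{gather*}
\end{lemma}

\begin{proof}
We use induction on $j$, for all pairs $(\tilde\mu,y)$ at once. Write $y_i=f^i_{\tilde\mu}(y)$, and suppose the third estimate holds up to $j$. The chain rule
\begin{equation}\label{e:chain}
\partial_\mu f^j_{\tilde\mu}(y)=(f^j_{\tilde\mu})'(y)\sum_{i=1}^j\frac{(\partial_\mu f_{\tilde\mu})(y_{i-1})}{(f^i_{\tilde\mu})'(y)}
\end{equation}
gives the second estimate. The first then follows from the mean value theorem. If $j<p$, then for $i\le j$ we have $|y_i-v_i|\le10rD_i\le\ell(v_i)/2$ and $|\tilde\mu-\mu|\le rD_i$. By \eqref{e:dist}, the logarithm at step $j+1$ is at most $C\sum_{i\le j}rD_i/\ell(v_i)\le CrM$. This is at most $\log 2$ if $\theta$ is small. The last estimate follows from $(f^j)''/(f^j)'=\sum_{i<j}(f''/f')(y_i)\,(f^i)'$.
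\end{proof}

\subsection{Binding periods}

Fix $C_1$ such that $|f(x)-f(c)|\le\frac12C_1A_c|x-c|^2$ on $I_c$, and put $\theta_1=\min\{1,\theta/(2C_1)\}$. The \emph{binding period} $p(x)$ of $x\in I_c\setminus\{c\}$ is the least $p\ge0$ such that
\[
A_cD_p|x-c|^2\ge\theta_1\,\ell(v_p)/(p+1)^2,
\]
and $p(x)=\infty$ if there is none. It is non-increasing in $|x-c|$. By this definition, Lemma~\ref{l:shadow} applies to the orbit of $v_0=f(c)$ up to time $p(x)$, with $r=C_1A_c|x-c|^2$. Together with \eqref{e:quad}, it gives for $j\le p(x)$
\begin{equation}\label{e:bind}
|(f^{j+1})'(x)|\asymp A_cD_j|x-c|,\quad|f^{j+1}(x)-v_j|\asymp A_cD_j|x-c|^2,\quad|(f^{j+1})''(x)|\lesssim A_cD_j .
\end{equation}
For $j<p(x)$ it also gives $|f^{j+1}(x)-v_j|\le\ell(v_j)/2$.

If $p=p(x)$ is finite and $\ell(v_p)>0$, set
\[
\varrho(x)=\frac{A_cD_p|x-c|^2(p+1)^2}{\theta_1\ell(v_p)}\ge1,\qquad
\Lambda(x)=\varrho(x)^{2/5}\,\frac{\sqrt{A_cD_p\ell(v_p)}\;\kappa(v_p)}{(p+1)\,\kappa_c}.
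\]

\begin{lemma}[Expansion during binding periods]\label{l:gain}
If $p=p(x)$ and $c$ satisfies $(G_p)$, then
\[
\Lambda(x)\ge\frac{\sqrt K\,\kappa_c^3\,\sigma^{p/2}}{p+1},\qquad
\frac{\kappa_c\,\Lambda(x)}{\kappa(f^{p+1}(x))}\lesssim|(f^{p+1})'(x)|\lesssim\Lambda(x)^2 .
\]
\end{lemma}

\begin{proof}
Write $\varrho=\varrho(x)$. Condition $(G_p)$ gives $D_p\ell(v_p)\kappa(v_p)^2\ge K\tau\sigma^p\kappa_c^{-2}$. Since $\tau A_c\ge\kappa_c^{10}$, the first inequality holds, even with an extra factor $\varrho^{2/5}$ on the right. By \eqref{e:bind},
\[
|(f^{p+1})'(x)|\asymp\varrho^{1/10}\kappa_c\,\Lambda(x)/\kappa(v_p).
\]
This gives the upper bound, because $\varrho^{1/10}\kappa_c\le\Lambda(x)$. Since $\ell(v_p)\le|v_p|$, \eqref{e:bind} also gives $|f^{p+1}(x)|\lesssim\varrho|v_p|$. Hence $\kappa(f^{p+1}(x))\gtrsim\varrho^{-1/10}\kappa(v_p)$, and the lower bound follows.
\end{proof}

\subsection{Symbols}

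Divide $\{|x|>\ep\}$ into arcs of equal length $\delta\in[1/(8L),1/(4L)]$. These arcs and the two intervals $\hat y<|x|\le\ep$ are the \emph{outer symbols}. The outer symbols, the intervals $I_c$ and the point $\{0\}$ are the \emph{cells}. The function $\kappa$ is constant on each cell.

Divide $[-m,m]$ into a bounded number of intervals $\Omega$ of length at most $\delta$. We work in one $\Omega$ at a time. Let $Y$ be a cell other than $\{0\}$, or an arc of length at most $\ep^\gamma$ avoiding $0$. Then $\{f_\mu(x):x\in Y,\ \mu\in\Omega\}$ lifts to an interval of length less than $1/2$. Hence the distances on the circle that occur below can be computed in lifts.

Each symbol has a \emph{duration} $R$ and a \emph{gain} $g$.
\begin{itemize}
\item For an outer symbol $J$, put $R=1$ and $g=\inf_{\Omega\times J}f_\mu'-4\ge\tilde\sigma-4$. The points of $J$ have symbol $J$.
\item An \emph{inner symbol} is a triple $(I,p,i)$, where $I$ is a component of some $I_c\setminus\{c\}$, $p\ge0$ and $i\in\mathbf Z$. A point $x\in I$ has this symbol if $p(x)=p$ and $2^i\le\Lambda(x)<2^{i+1}$. Put $R=p+1$ and $g=2^i/C_2$.
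\end{itemize}
Here $C_2$ is a large constant, independent of $K$. It is chosen so that the last step in the proof of Lemma~\ref{l:sep} is valid, and so that, by Lemma~\ref{l:gain},
\begin{equation}\label{e:gain}
\kappa(f^R(x))\,|(f^R)'(x)|\ge g\,\kappa(x)
\end{equation}
whenever $x$ has an outer symbol, or an inner symbol for which $(G_p)$ holds. For fixed $\mu$, the points with a given inner symbol form an interval on which $|x-c|$ varies by a bounded factor.

We call an inner symbol \emph{regular} if $2^{i+1}>\sqrt K\kappa_c^3\sigma^{p/2}/(p+1)$. By Lemma~\ref{l:gain} this holds under $(G_p)$. Outer symbols are regular by convention. For large $K$, every regular symbol satisfies
\begin{equation}\label{e:glarge}
g\ge2\kappa^3\sigma^{R/3},
\end{equation}
where $\kappa$ is evaluated on its cell. Summing over $i$, $p$ and $c$, and using $\sigma\ge10$, we get for the regular inner symbols
\begin{equation}\label{e:sums}
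\sum\sigma^{3R/5}g^{-3/2}\lesssim K^{-3/4},\qquad\sum2^Rg^{-1}\lesssim K^{-1/2},\qquad\sum g^{-1/2}\lesssim1 .
\end{equation}

\section{Counting the excluded parameters}\label{s:count}

\subsection{The exclusion rule}

Fix $\mu\in\Omega$. A \emph{start} for $c\in\cC$ is a pair $(n_*,s_*)$ such that $D_{n_*}\ge s_*\ge\sigma^{n_*}$ and $c$ satisfies $(G_j)$ for all $j<n_*$. The \emph{standard start} is $(0,1)$. Other starts are needed only in Section~\ref{s:fold}.

Given a start, we define the \emph{free times} of $c$. The first is $n_*$. If $n$ is free and $v_n$ has a symbol of duration $R$, then the next one is $n+R$. The symbols read before a free time $n$ form a \emph{word} $w$. We set
\[
\hat s(w)=s_*\prod_{\text{symbols of }w}g,\qquad s_n=\max\{\sigma^n,\ \hat s(w)/\kappa(v_n)\}.
\]
We say that $c$ raises an \emph{alarm} at the free time $n$ if
\[
s_n\,\chi(v_n)<\sigma^n .
\]
This can only happen when $v_n$ is central or equal to $0$. When a second critical point $\bar c$ is involved, we write $\bar v_j$ and $\bar D_j$ for its data.

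\begin{lemma}\label{l:ind}
Suppose that every critical point has been given a start, and that there is no alarm before time $N$. Then for every $c\in\cC$:
\begin{enumerate}
\item $D_j\chi(v_j)\ge\sigma^j$ for $n_*\le j<N$, so that $(G_j)$ holds for all $j<N$;
\item at each free time $n\le N$ the word consists of regular symbols, and $D_n\ge s_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $N$. Item (1) is empty for $N=0$. Assume it for some $N$. Let $k<N$ be a free time with $v_k\in I_{\bar c}$, and let $j\le p(v_k)$ with $j<N$. By \eqref{e:bind}, \eqref{e:chi} and $(G_j)$ for $\bar c$,
\begin{equation}\label{e:mult}
D_{k+1+j}\,\chi(\bar v_j)\gtrsim K\kappa_{\bar c}^8\,D_k\chi(v_k)\,\bar D_j\chi(\bar v_j)\ge K\sigma^{k+j}.
\end{equation}

A symbol completed by time $N$ has $p<N$. So it is regular and satisfies \eqref{e:gain}, which gives $\kappa(v_n)D_n\ge\hat s(w)$. The bound $D_n\ge\sigma^n$ propagates through outer symbols because $f'\ge\sigma$ on $O$. It propagates through inner symbols by \eqref{e:mult} with $j=p(v_k)$, since $K$ is large. This proves (2).

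Suppose now that there is no alarm at time $N\ge n_*$. If $N$ is free, then $D_N\chi(v_N)\ge s_N\chi(v_N)\ge\sigma^N$. Otherwise $N=k+1+j$ as above, with $j<p(v_k)$. Then $\chi(v_N)\asymp\chi(\bar v_j)$, and \eqref{e:mult} gives the same bound. This is (1) for $N+1$.
\end{proof}

\emph{We define $S_0$ as the set of parameters with no alarm at all when every start is standard.} By Lemma~\ref{l:ind}, $S_0\subset S\cap CE$.

\subsection{Parameters with the same word}

\begin{lemma}[Separation]\label{l:sep}
Let $\mu,\tilde\mu\in\Omega$ have no alarm before time $N$, and put $t=|\mu-\tilde\mu|$. Suppose that the orbits $v_n=v_n(c,\mu)$ and $\tilde v_n=v_n(\tilde c,\tilde\mu)$ have the same start, and the same word $w$ at the free time $N$. Suppose also that $v_N$ and $\tilde v_N$ lie in the same cell. Then
\[
|v_{n_*}-\tilde v_{n_*}|\ge\tfrac12s_*t\quad\Longrightarrow\quad|v_N-\tilde v_N|\ge\tfrac12s_Nt .
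\]
If $w$ contains only outer symbols, the hypothesis on alarms is not needed.
\end{lemma}

\begin{proof}
The numbers $s_n$ are the same for the two orbits. Put $\Delta_n=|v_n-\tilde v_n|$. We prove $\Delta_n\ge\frac12s_nt$ by induction over the free times. It holds at $n_*$ because $s_{n_*}\le s_*$. Assume it at a free time $k<N$.

If the next symbol is outer, then $\Delta_{k+1}\ge(g+4)\Delta_k-2t\ge g\Delta_k$. As $g\ge\sigma$ and $\kappa(v_k)=1\le\kappa(v_{k+1})$, the claim follows at time $k+1$.

Now let the next symbol be $(I,p,i)$, with $I\subset I_{\bar c}$, and put $n=k+1+p$. By symmetry we may assume $d:=|v_k-\bar c|\ge|\tilde v_k-\bar c|$. Both points lie on the same side of $\bar c$, so $\Delta_k\le d$. There is no alarm at time $k$, so \eqref{e:chi} gives
\begin{equation}\label{e:steep}
A_{\bar c}\,d\,s_k\ge K\kappa_{\bar c}^8\sigma^k .
\end{equation}
By Lemma~\ref{l:ind}, $\bar c$ satisfies $(G_j)$ at the parameter $\mu$ for $j\le p$. Hence $T=\sum_{j\le p}1/\bar D_j\le2\kappa_{\bar c}^2$. Since $t\le2\Delta_k/s_k$,
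\[
tT\le4K^{-1}A_{\bar c}\,d\,\Delta_k\le4K^{-1}A_{\bar c}\,d^2 .
\]
Thus Lemma~\ref{l:shadow}, applied to the orbit of $\bar v_0=f_\mu(\bar c)$ with $r=C_1A_{\bar c}d^2$, covers both $(\mu,v_{k+1})$ and $(\tilde\mu,\tilde v_{k+1})$. Integrating \eqref{e:quad} gives $\Delta_{k+1}\ge C^{-1}A_{\bar c}d\Delta_k-t$. For large $K$ we obtain
\[
\Delta_n\ge\tfrac12\bar D_p\Delta_{k+1}-8T\bar D_p\,t\gtrsim A_{\bar c}\,d\,\bar D_p\,\Delta_k,
\]
with a constant independent of $K$.

By \eqref{e:steep} and $(G_p)$ this gives $\Delta_n\gtrsim K\sigma^{k+p}t$, hence $\Delta_n\ge\sigma^nt$. By \eqref{e:bind} and Lemma~\ref{l:gain} it also gives $\kappa(v_n)\Delta_n\ge g\,\kappa(v_k)\Delta_k$, provided $C_2$ is large. These two inequalities prove the claim at time $n$.
\end{proof}

Fix a start. A \emph{datum} is a pair $(w,\bar c)$, where $\bar c\in\cC$ and $w$ is a possibly empty word of regular symbols subject to one restriction: an outer symbol $J$ may be followed by an outer symbol $J'$ only if $f_\mu(J)$ meets $J'$ for some $\mu\in\Omega$. Let $N$ be $n_*$ plus the duration of $w$, and put
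\[
\zeta=\zeta(w,\bar c)=\frac{\sigma^N}{\max\{\kappa_{\bar c}\,\sigma^N,\ \hat s(w)\}^2}\le1,\qquad z=K\tau\zeta .
\]
An alarm \emph{has datum} $(w,\bar c)$ if it follows the word $w$ and $v_N\in I_{\bar c}$. In that case $\zeta=\sigma^N(\kappa_{\bar c}s_N)^{-2}$. Moreover $\chi(v_N)<1$, so $\ell(v_N)=|v_N-\bar c|$, and the alarm means that
\begin{equation}\label{e:zone}
|v_N-\bar c|<z\,s_N .
\end{equation}

\begin{lemma}\label{l:zone}
Fix a start and a datum. In each of the following cases, the parameters whose first alarm has this datum form a set of diameter at most $4z$.
\begin{enumerate}
\item The start is standard. The alarm is raised by a member of a given set of critical points of equal sign, whose values $u_c$ differ by at most $z$.
\item The alarm is raised by a given $c$. The parameter ranges over a set on which $|v_{n_*}(c,\mu)-v_{n_*}(c,\tilde\mu)|\ge\frac12s_*|\mu-\tilde\mu|$.
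\end{enumerate}
In both cases, only countably many parameters have a first alarm with $v_N=0$.
\end{lemma}

\begin{proof}
Take two such parameters, at distance $t$. In case (1) we may assume $t>2z$, and then $|v_0-\tilde v_0|\ge t-z\ge t/2$. So Lemma~\ref{l:sep} applies in both cases, and \eqref{e:zone} gives $\frac12s_Nt\le2zs_N$. For the cell $\{0\}$ and $\tilde c=c$, the same lemma gives $t=0$. Thus each pair $(c,w)$ accounts for at most one parameter with $v_N=0$.
\end{proof}

\subsection{The sum over words}

\begin{lemma}\label{l:sum}
For every start, $\sum_{(w,\bar c)}\zeta(w,\bar c)^{9/10}\lesssim s_*^{-9/10}$.
\end{lemma}

\begin{proof}
Give each symbol the weight $\sigma^{3R/5}g^{-3/2}$, and let $\wt(w)$ be the product of the weights in $w$. Since $s_*\ge\sigma^{n_*}$,
\[
\zeta^{9/10}\le\sigma^{9N/10}(\kappa_{\bar c}\,\sigma^N)^{-3/10}\,\hat s(w)^{-3/2}\le\kappa_{\bar c}^{-3/10}\,s_*^{-9/10}\wt(w).
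\]
So it suffices to bound $\sum_w\wt(w)$.

If $J$ is one of the arcs of length $\delta$, then $f_\mu'\le g+5$ on $\Omega\times J$. The union of the images $f_\mu(J)$, $\mu\in\Omega$, is then an arc of length at most $(g+7)\delta$. For the two other outer symbols this length is at most $2\delta$. In either case at most $g+11$ outer symbols can follow $J$.

Let $n(w)=g+11$ if $w$ ends with an outer symbol of gain $g$. Otherwise let $n(w)=N_O$, the total number of outer symbols. Let $\Sigma_k$ be the sum of $\wt(w)n(w)$ over the words with $k$ symbols. For an outer symbol we have $\sigma^2\le g+4$ and $g\ge96$, so
\[
\sigma^{3/5}g^{-3/2}(g+11)\le(g+4)^{3/10}g^{-3/2}(g+11)\le\tfrac12 .
\]
By \eqref{e:sums} we conclude that $\Sigma_{k+1}\le(\frac12+CN_OK^{-3/4})\Sigma_k\le\frac34\Sigma_k$. Hence $\sum_w\wt(w)\le4N_O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Put $\Theta=|\log\ep|$, and fix a datum for the standard start. The critical points with $|u_c|\le z/2$ form two sets as in Lemma~\ref{l:zone}(1). The number of remaining critical points is at most $C\log(1/z)$, and we treat them one by one. So the parameters whose first alarm has this datum have measure at most
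\begin{equation}\label{e:cost}
C\tau\zeta\,\big(\Theta+\log(1/\zeta)\big)\lesssim\tau\,\Theta\,\zeta^{19/20}.
\end{equation}
By Lemma~\ref{l:sum}, $\lambda(\Omega\setminus S_0)\lesssim\tau\Theta$. Summing over $\Omega$ gives the upper bound.

For the lower bound, consider the positive critical points $c$ with $C\tau\le|u_c|\le\ep/C$. Their number is comparable to $\Theta$. If $|\mu+u_c-x_{k_0}|\le\tau/C$, then $D_1(c,\mu)<1$ by \eqref{e:quad}. For large $C$ these parameter intervals are pairwise disjoint and contained in $[-\ep,\ep]$.
\end{proof}

Since $S_0\subset S$, this also proves the second bound in Theorem~\ref{t:A}.

To find attracting fixed points, let $c>0$ be a critical point and $r=(CA_c)^{-1}$, with $C$ so large that $|f'|\le1/2$ on $B(c,r)$. If $|\mu+u_c-c|\le r/2$, then $f_\mu$ maps this ball into itself. Taking $c=x_{k_0}$ gives a parameter interval of length comparable to $\tau$, at distance $O(\ep^\alpha)$ from $0$. This proves the last assertion of Theorem~\ref{t:A}. Taking $c$ to be a small multiple of $\ep^{1/\alpha}$ gives the lower bound $\ep^{2/\alpha-1}$ mentioned in the introduction for $m=\ep$.

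\section{Recovering parameters near a fold}\label{s:fold}

Here we prove the first bound in Theorem~\ref{t:A}. Let $n_1$ be the least integer with $\sigma^{n_1}\ge\sigma\Theta^{21}$. Choose $b$ so that $3(L+6)^{n_1}\le\Theta^b$ for all small $\ep$, and assume $m\le\Theta^{-b}$. All critical values then lie within $2\Theta^{-b}$ of $0$.

By (F2), we have $(\tilde\sigma-6)|x|\le|f_\mu(x)|\le(L+6)|x|$ whenever $\max\{\ep,|\mu|/3\}\le|x|\le1/(L+6)$. Therefore
\begin{equation}\label{e:escape}
2\ep+|\mu|/3\le|x|\le3\Theta^{-b}\quad\Longrightarrow\quad|f_\mu^j(x)|\ge2\ep\ \text{ for all }j\le n_1 .
\end{equation}
We call $c$ \emph{resonant} at $\mu$ if $|\mu+u_c|\le4\ep+|\mu|/2$, and \emph{escaping} otherwise. If $c$ is escaping, then \eqref{e:escape} applies to its critical value.

A datum for the standard start is \emph{early} if $\zeta\ge\Theta^{-20}$. By Lemma~\ref{l:sum} there are $O(\Theta^{18})$ early data. By the definition of $\zeta$, each of them satisfies
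\begin{equation}\label{e:early}
\kappa_{\bar c}\,\sigma^N\le\Theta^{20},\qquad\hat s(w)\le\Theta^{20},\qquad N<n_1 .
\end{equation}

Let $(w,\bar c)$ be an early datum in which $w$ has only outer symbols, and let $|u_c|>\ep^3$. Define $Z=Z(c,w,\bar c)$ as the set of $\mu\in\Omega$ at which $\bar c$ is escaping and $c$, with the standard start, raises an alarm with datum $(w,\bar c)$. For fixed $c$ these sets are disjoint, since $N$ is the first time at which $v_N$ is central. Put
\[
n_*=N+1+n_1,\qquad s_*=\sigma^{2n_1}/\Theta,\qquad q_c=\kappa_c^{-2}+\Theta^{-1}.
\]
By \eqref{e:early}, $s_*\ge\sigma^{n_*}$. Moreover $s_*\ge\Theta^{41}$.

\begin{lemma}\label{l:fold}
There is $Z'\subset Z$ with $\lambda(Z')\lesssim q_cz$ such that:
\begin{enumerate}
\item $(n_*,s_*)$ is a start for $c$ at every $\mu\in Z\setminus Z'$;
\item $Z\setminus Z'$ is covered by two intervals, on each of which $|v_{n_*}(\mu)-v_{n_*}(\tilde\mu)|\ge s_*|\mu-\tilde\mu|$.
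\end{enumerate}
\end{lemma}

\begin{proof}
A dot denotes the derivative in $\mu$. By Lemma~\ref{l:sep}, $|v_N(\mu)-v_N(\tilde\mu)|\ge\frac12s_N|\mu-\tilde\mu|$ on $Z$. So $Z$ has diameter at most $4z$, and for every point $x$ and every $q>0$
\begin{equation}\label{e:sub}
\lambda\{\mu\in Z:|v_N-x|\le qzs_N\}\le4qz .
\end{equation}
On $Z$ we have $D_j\ge\tilde\sigma^j$ for $j\le N$, and $D_N\ge s_N$. By \eqref{e:chain}, $D_N/2\le|\dot v_N|\le2D_N$. If $D_N\ge\Theta s_N$ throughout $Z$, then the injectivity of $v_N$ and \eqref{e:zone} give $\lambda(Z)\le4z/\Theta$. In this case we take $Z'=Z$.

Otherwise fix $\mu_1\in Z$ with $D_N\le\Theta^{21}$, and let $\omega=\Omega\cap[\mu_1-4z,\mu_1+4z]\supset Z$. Below, $\eta$ denotes a positive exponent. Apply Lemma~\ref{l:shadow} to the orbit of $v_0(\mu_1)$ up to time $N$, with $r=8z$. Here $M\lesssim\Theta^{21}\ep^{-\gamma}$, so $rM=O(\ep^\eta)$. Thus for $j\le N$ the point $v_j$ moves by at most $\Theta^C\tau$ on $\omega$, and $(f^j)'(v_0)$ is constant up to a factor $1+O(\ep^\eta)$. By \eqref{e:chain} there is a constant $s$ such that, on $\omega$,
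\[
\dot v_N=s\,(1+O(\ep^\eta)),\qquad s_N/2\le|s|\le2\Theta^{21}.
\]
We have $|v_N-\bar c|\le\Theta^C\tau$ on $\omega$, while $|\bar c|\ge\ep\Theta^{-200}$ by \eqref{e:early}. So $v_N\in I_{\bar c}$, and Taylor's formula for $\hat f'$ gives
\[
\dot v_{N+1}=\sgn(\bar c)+f''(\bar c)\,s\,(v_N-\bar c)+O(\ep^\eta).
\]

On $\omega$ the point $v_{N+1}$ stays within $\Theta^C\tau$ of $f_{\mu_1}(\bar c)$. Since $\bar c$ is escaping at $\mu_1$, \eqref{e:escape} applies to $v_{N+1}$. The next $n_1$ iterates are therefore governed by (F2), and $L^{n_1}\le\Theta^C$. It follows that these iterates move by at most $\Theta^C\tau$ on $\omega$. It also follows that the sum in \eqref{e:chain} for these iterates is constant up to $O(\ep^\eta)$. Hence there is a constant $x_*\in\bR$ such that, on $\omega$,
\begin{equation}\label{e:fold}
\dot v_{n_*}=(f^{n_1})'(v_{N+1})\,\big(f''(\bar c)\,s\,(v_N-x_*)+O(\ep^\eta)\big).
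\end{equation}

Let $Z'$ be the set of $\mu\in Z$ with $|v_N-x_*|\le zs_N/\Theta$ or $|v_N-\bar c|\le q_czs_N$. By \eqref{e:sub}, $\lambda(Z')\lesssim q_cz$.

Since $v_N$ is monotone on $\omega$, the inequality $|v_N-x_*|>zs_N/\Theta$ defines at most two subintervals. We have $|f''(\bar c)|\asymp A_{\bar c}$ and $A_{\bar c}\,zs_N^2=KA_{\bar c}\,\tau\sigma^N\kappa_{\bar c}^{-2}\ge K$. So on these subintervals \eqref{e:fold} gives $|\dot v_{n_*}|\ge\tilde\sigma^{n_1}/\Theta=s_*$. This proves (2).

Finally let $\mu\in Z\setminus Z'$. Then
\[
D_N\chi(v_N)\ge s_N\cdot\frac{q_czs_N\kappa_{\bar c}^2}{K\tau}=q_c\sigma^N .
\]
By \eqref{e:quad} and \eqref{e:chi}, $D_{N+1}\ge q_c\sigma^{N+1}$. At every other time $j<n_*$ the point $v_j$ is outer, so $\chi(v_j)=1$ and $f'(v_j)\ge\sigma^2$. Hence $(G_j)$ holds for $j<n_*$, and $D_{n_*}\ge q_c\sigma^{2n_1}\ge s_*$. This proves (1).
\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{t:A}]
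There are $O(\Theta)$ critical points with $|u_c|>\ep^3$, so the sum of their $q_c$ is bounded. By Lemma~\ref{l:sum}, the union of all the sets $Z'$ has measure $O(\tau)$. We discard it.

For each remaining $\mu$ and each $c$, use the start from Lemma~\ref{l:fold} if $\mu$ lies in some $Z(c,w,\bar c)$. Otherwise use the standard start. If there is no alarm, then $\mu\in S$ by Lemma~\ref{l:ind}. Otherwise let $c$ raise the first alarm. We ignore the countably many parameters with $v_N=0$ and distinguish three cases.

\smallskip\noindent\emph{The start of $c$ is not standard.} There are $O(\Theta^{19})$ choices of $c$, of an early datum, and of an interval in Lemma~\ref{l:fold}(2). By Lemmas~\ref{l:zone}(2) and~\ref{l:sum}, each choice accounts for measure $O(\tau s_*^{-9/10})$. Since $s_*\ge\Theta^{41}$, the total is $O(\tau)$.

\smallskip\noindent\emph{The start is standard and the datum is not early.} Then \eqref{e:cost} is at most $C\tau\zeta^{9/10}$. The sum of these terms is $O(\tau)$.

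\smallskip\noindent\emph{The start is standard and the datum $(w,\bar c)$ is early.} Since $v_N$ is central and $N<n_1$, the point $c$ is resonant. Let $I_{c^*}$ be the first central cell visited by the orbit, which is determined by the datum. By \eqref{e:glarge} and \eqref{e:early}, $\kappa_{c^*}\le\Theta^{20}$. Hence $|u_{c^*}|\ge100\ep$.

If $c^*$ is resonant, then $|u_{c^*}|\asymp|\mu|$, and the resonance of $c$ gives $|u_c|\asymp|u_{c^*}|$. This leaves a bounded number of possibilities for $c$.

Suppose $c^*$ is escaping. Then $w$ has no inner symbol. Indeed, the first one would have $p<n_1$. The orbit of $c^*$ would then satisfy $D_p\ge\tilde\sigma^p$ and $\ell(v_p)=\ep^\gamma$, giving $\Lambda\ge(\ep^\gamma/\tau)^{1/2}$. This contradicts $\hat s(w)\le\Theta^{20}$. So $c^*=\bar c$. As $c$ has kept the standard start, we must have $|u_c|\le\ep^3\le z/2$. Such points form two sets as in Lemma~\ref{l:zone}(1).

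In both situations the datum accounts for measure $O(\tau\zeta)$. By Lemma~\ref{l:sum} the total is again $O(\tau)$.
\end{proof}

\section{Existence of the invariant density and mixing}\label{s:density}

From now on $\mu\in S$. Then $D_j\ge\sigma^j\kappa_c^{-2}$, and so
\begin{equation}\label{e:AD}
A_cD_j\ge\tau^{-1}\kappa_c^8\sigma^j .
\end{equation}
In particular, every $x\notin\cC\cup\{0\}$ has a regular symbol. We denote its duration by $R(x)$. Let $\cL$ be the transfer operator of $f$ with respect to $\lambda$, and put $P_j\phi=\cL^j(\phi1_{\{R=j\}})$.

We write $\Var$ for the variation on the whole circle, and use the norm
\[
\|\phi\|=\Var(\phi/\kappa)+\sup|\phi/\kappa| .
\]
We need two standard facts. First, $\sup|\phi|\le\Var\phi+\|\phi\|_1$. Second, if $G$ is a $C^1$ map with non-vanishing derivative on an arc $J$, then the push-forward of the density $\phi1_J$ has variation at most $\Var(1_J\phi/G')$.

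Let $U_{c,j}=\{x\in I_c:p(x)\ge j\}$. For $j\ge1$, its points satisfy $A_cD_{j-1}|x-c|^2<\ep^\gamma$. Together with \eqref{e:AD}, this gives
\begin{equation}\label{e:tail}
\int_{\{R>j\}}|\phi|\,d\lambda\le\|\phi\|\sum_c\kappa_c\,\lambda(U_{c,j})\lesssim(\tau\ep^\gamma)^{1/2}\sigma^{-j/2}\|\phi\|\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{l:LY}
There are $B\asymp\ep^{-\gamma}$ and numbers $a_j\ge0$ with $\sum_{j\ge1}2^ja_j\le1$ such that
\[
\|P_1\phi\|\le a_1\|\phi\|+B\|\phi\|_1,\qquad\|P_j\phi\|\le a_j\|\phi\|\quad(j\ge2).
\]
\end{lemma}

\begin{proof}
Let $\psi=\cL(\phi1_O)$. By (F2) and (F3), $\Var\psi\le2\tilde\sigma^{-1}\|\phi\|+C\ep^{-\gamma}\|\phi\|_1$. Since $\Var(1/\kappa)\le2$,
\[
\|\psi\|\le4\Var\psi+3\|\psi\|_1\le8\tilde\sigma^{-1}\|\phi\|+C\ep^{-\gamma}\|\phi\|_1 .
\]

Now let $J\subset I_c$ be the interval of points with a given inner symbol, and let $G=f^R|_J$. Then
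\[
\frac{\cL^R(\phi1_J)}{\kappa}=\Big(1_J\,\frac\phi\kappa\,Q\Big)\circ G^{-1},\qquad Q=\frac{\kappa_c}{|G'|\cdot\kappa\circ G}.
\]
By \eqref{e:gain}, $Q\le1/g$. By \eqref{e:bind}, the variation of $\log|G'|$ on $J$ is bounded. The function $1/\kappa\circ G$ has at most two monotone pieces on $J$. Hence the variation of $Q$ on $J$ is $O(1/g)$, and $\|\cL^R(\phi1_J)\|\lesssim\|\phi\|/g$.

Summing over the symbols with \eqref{e:sums}, we get $\sum2^ja_j\le16/\tilde\sigma+CK^{-1/2}\le1$.
\end{proof}

We describe the tower over the induced map by sequences $\Phi=(\phi_j)_{j\ge0}$ of functions on $\bS^1$. Set
\begin{gather*}
\|\Phi\|=\sup_j2^{-j}\|\phi_j\|,\qquad|\Phi|=\sum_j\int_{\{R>j\}}|\phi_j|\,d\lambda,\\
\cT\Phi=\Big(\sum_{j\ge0}P_{j+1}\phi_j,\ \phi_0,\ \phi_1,\dots\Big),\qquad\Pi\Phi=\sum_j\cL^j(\phi_j1_{\{R>j\}}).
\end{gather*}
Then $\Pi\cT=\cL\Pi$ and $\|\Pi\Phi\|_1\le|\Phi|$. Also $|\cT\Phi|\le|\Phi|$, with equality when $\Phi\ge0$. By Lemma~\ref{l:LY},
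\begin{equation}\label{e:LY}
\|\cT\Phi\|\le\tfrac12\|\Phi\|+B|\Phi| .
\end{equation}
So $\cT$ preserves the set $\cK=\{\Phi\ge0:\ |\Phi|=1,\ \|\Phi\|\le4B\}$.

\begin{lemma}\label{l:doeblin}
There are $N_1\ge1$ and $\rho\in(0,1/2]$, depending on the family but not on $\mu$, such that the first component of $\cT^{N_1}\Phi$ is at least $\rho$ everywhere, for every $\Phi\in\cK$.
\end{lemma}

\begin{proof}
By \eqref{e:tail}, the components with $j\ge1$ contribute at most $C(\tau\ep^{-\gamma})^{1/2}$ to $|\Phi|$. So $\int\phi_0\,d\lambda\ge1/2$. Divide the circle into arcs $J$ of equal length $l\asymp\ep^{1+2(1-\alpha)/3}$. On each of them,
\[
\int_J\kappa\,d\lambda\lesssim l^{9/10}\ep^{1/10}=o(\ep^\gamma).
\]
It follows that
\[
\tfrac12\le\sum_J\inf_J(\phi_0/\kappa)\int_J\kappa\,d\lambda+o(\ep^\gamma)\cdot4B .
\]
Since $\int\kappa\,d\lambda\lesssim1$, we get $\phi_0\gtrsim1$ on one of these arcs.

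We claim that every arc $J$ with $l\le|J|\le2$ contains an arc $J'$ on which $R=1$, the map $f$ is monotone, and the lifted image has length at least $2|J|$. Moreover $|f'|$ is bounded on $J'$ by a constant depending only on the family.

The points $0$ and $\pm\hat y$ cut $J$ into at most four arcs, and one of them has length at least $|J|/4$. If it is outer, we take it as $J'$. Otherwise, its half farther from $0$ meets a bounded number of cells. It therefore contains an interval $J'$, inside one $I_c$, with $|J'|\gtrsim|J|$ and $d\gtrsim|J|$ on $J'$. There
\[
A_c\,d^2\gtrsim l^2/\tau\asymp\ep^{1+(1-\alpha)/3},
\]
which is much larger than $\ep^\gamma$. So $p=0$ on $J'$. In addition, $\ep^{-(1-\alpha)/3}\asymp l/\tau\lesssim|f'|\lesssim l^{\alpha-1}$ on $J'$. This proves the claim.

Iterating the claim, we find $N_1$ such that $P_1^{N_1}1_J$ is bounded below on the whole circle, uniformly over arcs $J$ of length $l$. Finally, the first component of $\cT^{N_1}\Phi$ is at least $P_1^{N_1}\phi_0$.
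\end{proof}

\emph{In the rest of the paper, constants may depend on the family, but not on $\mu\in S$.}

\begin{proposition}\label{p:mix}
There is a function $\phi_*\ge\rho$ with $\|\phi_*\|\le4B$ such that
\begin{equation}\label{e:h}
h=\sum_{j\ge0}\cL^j(\phi_*1_{\{R>j\}})=\phi_*1_O+\sum_{c\in\cC}\sum_{j\ge0}\cL^j(\phi_*1_{U_{c,j}})
\end{equation}
is an invariant probability density. For some $\vartheta_0<1$ and every $\phi$ of bounded variation,
\begin{equation}\label{e:mix}
\Big\|\cL^n\phi-h\int\phi\,d\lambda\Big\|_1\le C\vartheta_0^n\,(\Var\phi+\|\phi\|_1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi_0=(\frac12,0,0,\dots)\in\cK$. For $\Phi\in\cK$, Lemma~\ref{l:doeblin} gives $\cT^{N_1}\Phi=\rho\Phi_0+(1-\rho)\Phi'$, where $\Phi'\ge0$, $|\Phi'|=1$ and $\|\Phi'\|\le16B$. By \eqref{e:LY}, $\cT^3\Phi'\in\cK$. Repeating this, we obtain $\vartheta_0<1$ such that
\begin{equation}\label{e:couple}
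|\cT^n(\Phi-\Psi)|\le C\vartheta_0^n\qquad(\Phi,\Psi\in\cK).
\end{equation}
In particular, the first components of $\cT^n\Phi_0$ form a Cauchy sequence in $L^1$. Their limit $\phi_*$ satisfies $\phi_*\ge\rho$ and $\|\phi_*\|\le4B$. By \eqref{e:tail} and dominated convergence, $\cL^n\frac12=\Pi\cT^n\Phi_0$ converges in $L^1$ to $h$. So $h$ is an invariant density.

If $\Var\phi+\sup|\phi|\le1/2$, then $(1+\phi,0,0,\dots)$ belongs to $\cK$ after normalization. Applying $\Pi$ to \eqref{e:couple} and using linearity gives \eqref{e:mix}.
\end{proof}

By \eqref{e:mix}, the measure $\nu_\mu=h\lambda$ is mixing. It is equivalent to $\lambda$, because $h\ge\phi_*\ge\rho$. By Birkhoff's theorem its basin has full Lebesgue measure. This completes the proof of Theorem~\ref{t:A}.

\section{Regularity of the density and dependence on the parameter}\label{s:variation}

The remaining upper bounds all come from one decomposition of $h=h_\mu$.

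\begin{lemma}\label{l:split}
For $0<t\le1$ we can write $h=e_t+\sum_i\psi_i$, where each $\psi_i$ is supported in a closed arc disjoint from $\cC\cup\{0\}$, and
\[
\|e_t\|_1\le Ct^{1/2},\qquad\sum_i\Var(\psi_i/f')\le Ct^{-1/2}.
\]
In particular $h=\cL e_t+h^t$, where $h^t=\sum_i\cL\psi_i$ satisfies $\Var h^t+\sup|h^t|\le Ct^{-1/2}$.
\end{lemma}

\begin{proof}
In \eqref{e:h}, remove from $U_{c,j}$ the ball of center $c$ and radius $r_{c,j}=t^{1/2}\kappa_c^{-4}\sigma^{-j/2}$. Let $e_t$ be the sum of the removed contributions. Since $\phi_*\le C\kappa_c$ on $I_c$, we have $\|e_t\|_1\le C\sum\kappa_cr_{c,j}\le Ct^{1/2}$.

The functions $\psi_i$ are $\phi_*1_O$ and the functions $\cL^j(\phi_*1_V)$, where $V$ is a component of what remains of $U_{c,j}$. For $j\ge1$ the arc $f^j(V)$ lies within $\ell(v_{j-1})/2$ of $v_{j-1}$, so its closure avoids $\cC\cup\{0\}$. On $V$ the estimates \eqref{e:bind} hold for $f^{j+1}$. Hence, by \eqref{e:AD},
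\[
\Var\frac{\cL^j(\phi_*1_V)}{f'}=\Var\frac{\phi_*1_V}{(f^{j+1})'}\le\frac{C\kappa_c}{A_cD_j\,r_{c,j}}\le C\kappa_c^{-3}\sigma^{-j/2}\,t^{-1/2}.
\]
These bounds are summable over $c$ and $j$. The last assertion follows from $h=\cL h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
(1) By Lemma~\ref{l:split}, $\nu_\mu(E)\le C\lambda(E)t^{-1/2}+Ct^{1/2}$. Take $t=\min\{1,\lambda(E)\}$. On the other hand, $h\ge\rho\,\cL1_{I_c}$. By \eqref{e:quad} this is at least a multiple of $|y-f(c)|^{-1/2}$ on one side of $f(c)$. So $h\notin L^2$.

(2) For Lipschitz $\psi$, apply \eqref{e:mix} to $\psi h^t$ with $t=\vartheta_0^n$. This gives
\[
\Big\|\cL^n(\psi h)-h\int\psi\,d\nu_\mu\Big\|_1\le C\vartheta_0^{n/2}\|\psi\|_{\rm Lip},
\]
which is the stated decay. For H\"older $\psi$, exponential decay of the same quantity follows by Lipschitz approximation.

Let $\psi$ be H\"older with zero mean, and let $\mathcal B$ be the Borel $\sigma$-algebra. Gordin's theorem \cite{Go} applies to an ergodic measure whenever $\sum_n\|\mathbb E(\psi\mid f^{-n}\mathcal B)\|_2<\infty$. It gives the Central Limit Theorem, with zero variance only for $L^2$ coboundaries. Its hypothesis holds here, because $\|\mathbb E(\psi\mid f^{-n}\mathcal B)\|_2^2\le\|\psi\|_\infty\|\cL^n(\psi h)\|_1$.

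(3) Both $|\log|f'||$ and $\log\kappa$ are at most $C\log(2/d)$, and $\lambda\{d<s\}\le Cs^{1/2}$. By (1), both functions are $\nu_\mu$-integrable, and
\begin{equation}\label{e:logtail}
\nu_\mu\{|\log|f'||>Y\}\le Ce^{-Y/C}\qquad(Y>0).
\end{equation}
Cut a typical orbit into symbols. By \eqref{e:gain} and \eqref{e:glarge}, $\kappa(f^n(x))|(f^n)'(x)|\ge\sigma^{n/3}$ for infinitely many $n$. Birkhoff's theorem then gives $\int\log|f'|\,d\nu_\mu\ge\frac13\log\sigma$.

Rokhlin's formula \cite[Section 9.7]{VO} states that the entropy equals the integral of the logarithm of the Jacobian, provided there is a countable one-sided generator of finite entropy on whose elements $f$ is injective. Consider the partition into outer symbols and components of the sets $I_c\setminus\{c\}$. It has finite entropy by (1), and its cylinders are intervals. No nondegenerate interval $J$ has all its iterates inside single elements, since $\cL^n1_J\to|J|h$ and $h\ge\rho$. So the partition is a generator. The Jacobian of $\nu_\mu$ is $|f'|\,(h\circ f)/h$, and $\log h\in L^1(\nu_\mu)$ by (1). The formula for $H(\mu)$ follows.
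\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:D}]
Decompose $h_\mu$ as in Lemma~\ref{l:split}. Let $\varphi$ be a $C^1$ function with $|\varphi|\le1$, and let $s$ be a parameter between $\mu$ and $\tilde\mu$. Integration by parts gives
\[
\Big|\frac d{ds}\int(\varphi\circ f_s)\,\psi_i\,d\lambda\Big|=\Big|\int(\varphi\circ f_s)'\,\frac{\partial_sf_s}{f_s'}\,\psi_i\,d\lambda\Big|\le\Var\Big(\frac{f_\mu'\,\partial_sf_s}{f_s'}\cdot\frac{\psi_i}{f_\mu'}\Big).
\]
The first factor on the right equals $\pm1$ on $0<|x|\le\ep$. Elsewhere it is bounded and has bounded derivative. So the right-hand side is at most $C\Var(\psi_i/f_\mu')$. Writing $\cL_s$ for the transfer operator of $f_s$, we obtain
\[
\|\cL_{\tilde\mu}h_\mu-h_\mu\|_1=\|(\cL_{\tilde\mu}-\cL_\mu)h_\mu\|_1\le Ct\cdot t^{-1/2}+2\|e_t\|_1\le Ct^{1/2}.
\]
Since $\cL_{\tilde\mu}$ does not increase $L^1$ norms, $\|\cL_{\tilde\mu}^nh_\mu-h_\mu\|_1\le Cnt^{1/2}$. On the other hand, \eqref{e:mix} for $\tilde\mu$, applied to $h_\mu^t$, gives
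\[
\|\cL_{\tilde\mu}^nh_\mu-h_{\tilde\mu}\|_1\le C\vartheta_0^n\,t^{-1/2}+Ct^{1/2}.
\]
Now take the least $n$ with $\vartheta_0^n\le t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:E}]
We have $|\log|f_\mu'|-\log|f_{\tilde\mu}'||\le Ct$ by \eqref{e:dist}. Split the integral $\int\log|f_\mu'|\,(h_\mu-h_{\tilde\mu})\,d\lambda$ according to whether $|\log|f'_\mu||$ exceeds $Y=C|\log t|$. Bound one part with \eqref{e:logtail} and the other with Theorem~\ref{t:D}.
\end{proof}

\section{The modulus of continuity is optimal}\label{s:optimal}

Let $S_1\subset S_0$ have positive measure. We are free to shrink it, and we assume that it lies in one interval $\Omega$. All starts are standard, and constants may now depend on $S_1$. Let $w_k$ be the word formed by the first $k$ symbols of the orbit of $c$, and let $n_k$ be the corresponding free time.

\begin{lemma}\label{l:upper}
After replacing $S_1$ by a subset of positive measure, we have for all $\mu\in S_1$, $c\in\cC$ and $j,k\ge0$
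\[
\hat s(w_k)\le C^{k+1}\kappa_c,\qquad D_j/\ell(v_j)\le(C\kappa_c\sigma^j)^C .
\]
\end{lemma}

\begin{proof}
Fix $c$. By Lemma~\ref{l:sep}, the parameters in $S_1$ with a given word $w_k$, and with $v_{n_k}$ in a given cell $Y$, form a set of diameter at most $2|Y|\kappa(Y)/\hat s(w_k)$. The sum of $|Y|\kappa(Y)$ over the cells is finite. By \eqref{e:sums}, the sum of $\hat s(w)^{-1/2}$ over the words with $k$ symbols is at most $C^k$. So there is $C_3$ such that
\[
\lambda\{\mu\in S_1:\hat s(w_k)\ge X\}\le C_3^{k+1}X^{-1/2}\qquad(X>0).
\]
Take $X=X_0\kappa_c(2C_3)^{2k}$ and sum over $c$ and $k$. For large $X_0$ the total is less than $\lambda(S_1)$. This gives the first bound.

By Lemma~\ref{l:gain}, the derivative over one symbol is at most $g^C$. Hence $D_{n_k}\le\hat s(w_k)^C$. For every $j$ we have $D_j\chi(v_j)\ge1$ and $\kappa^2\le C\ell^{-1/5}$, so $1/\ell(v_j)\le CD_j^{5/4}$. If $n_k<j<n_{k+1}$, then \eqref{e:bind} and the definition of the binding period give $D_j\le CD_{n_k}/\ell(v_{n_k})$. Since $k\le n_k$, the second bound follows.
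\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:D}]
Fix a density point $\mu_*\in S_1$ in the interior of $\Omega$, and let $t$ be small. Write $D_i^c=D_i(c,\mu_*)$, and let
\[
\cI=\{(c,i):\kappa_c\sigma^i\le t^{-\eta}\}.
\]
By Lemma~\ref{l:upper} we can fix $\eta\in(0,1/4)$ so small that $\sum_{j\le i}D_j/\ell(v_j)\le t^{-1/4}$ for all $(c,i)\in\cI$ and $\mu\in S_1$. We apply Lemma~\ref{l:shadow} at $\mu_*$, and then \eqref{e:chain} with $D_j^c\ge10^j$. This gives, for $(c,i)\in\cI$ and $|\mu-\mu_*|\le2t^{1/2}$,
\begin{equation}\label{e:speed}
\tfrac12D_i^c\le D_i(c,\mu)\le2D_i^c,\qquad\tfrac14D_i^c\le|\partial_\mu v_i(c,\mu)|\le3D_i^c .
\end{equation}

\smallskip\noindent\emph{Choice of spikes.} Let $c_0=x_{k_0}$, and write $D_j=D_j^{c_0}$ and $v_j(\mu)=v_j(c_0,\mu)$. Consider the first $k\ge1$ symbols of $c_0$ at $\mu_*$. By Lemma~\ref{l:upper} and \eqref{e:glarge}, we have $n_k\le Ck$, and $\kappa(v_{n_i})\le C$ for at least half of the indices $i<k$. Let $\cJ$ be the set of these times $n_i$. By \eqref{e:gain}, the numbers $\kappa(v_{n_i})D_{n_i}$ at least double at each step. Hence
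\begin{equation}\label{e:lac}
\sum_{j\in\cJ,\ D_j\le X}D_j\le CX\qquad(X>0).
\end{equation}
Take for $k$ the integer part of a small multiple of $|\log t|$. Then $\#\cJ\asymp|\log t|$, and every $j\in\cJ$ satisfies $(c_0,j)\in\cI$ and $D_j\le t^{-\eta/8}$.

Let $\xi\in(0,1)$ be a small number, on which no constant below depends. Put
\[
r_j=\xi tD_j,\qquad E_\mu=\bigcup_{j\in\cJ}B(v_j(\mu),r_j).
\]
Let $\mu\in S_1$ with $|\mu-\mu_*|\le t^{1/2}$, and let $j\in\cJ$. By the choice of $\eta$, the interval $|x-c_0|\le(\xi t)^{1/2}/C$ lies in $U_{c_0,j+1}$. By \eqref{e:bind}, $f_\mu^{j+1}$ maps it into $B(v_j(\mu),r_j)$. Different times $j$ correspond to different terms of \eqref{e:h}, and $\phi_*\ge\rho$. Therefore
\begin{equation}\label{e:own}
\nu_\mu(E_\mu)\ge C^{-1}\xi^{1/2}\,t^{1/2}|\log t| .
\end{equation}

\smallskip\noindent\emph{The mass given by a nearby parameter.} Let $\mu$ be uniformly distributed in $[\mu_*-t^{1/2},\mu_*+t^{1/2}]$. Let $\tilde\mu=\mu+st$, where $s$ is independent of $\mu$ and uniform in $[0,1]$. The probability that both parameters lie in $S_1$ tends to $1$ as $t\to0$. On this event, \eqref{e:h} and \eqref{e:bind} give
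\[
h_{\tilde\mu}(y)\le C\kappa(y)+C\sum_{c\in\cC}\sum_{i\ge0}\kappa_c^{-4}\,D_i(c,\tilde\mu)^{-1/2}\,|y-v_i(c,\tilde\mu)|^{-1/2}.
\]
We integrate each term over $B(v_j(\mu),r_j)$, using $r_j\le t^{1-\eta/8}$ and
\[
\int_{B(x,r)}|y-v|^{-1/2}\,dy\le C\min\{r^{1/2},\ r|x-v|^{-1/2}\}.
\]

The term $\kappa$ contributes $O(r_j^{9/10})=o(t^{1/2})$. Since $D_i(c,\tilde\mu)\ge\sigma^i$, the terms with $(c,i)\notin\cI$ contribute $O(t^{\eta/4}r_j^{1/2})=o(t^{1/2})$ in total.

For $(c,i)\in\cI$, put $\Delta=|v_j(\mu)-v_i(c,\tilde\mu)|$. There are two cases.
\begin{itemize}
\item Suppose $D_i^c<D_j/24$. For fixed $s$, the two points move with relative speed at least $1/8$ as $\mu$ varies, by \eqref{e:speed}. So the mean of $\Delta^{-1/2}$ is $O(t^{-1/4})$. These terms contribute on average $O(r_jt^{-1/4})=o(t^{1/2})$ in total.
\item Suppose $D_i^c\ge D_j/24$. For fixed $\mu$, the mean of $\Delta^{-1/2}$ over $s$ is $O((tD_i^c)^{-1/2})$, by \eqref{e:speed}. The term contributes on average at most $C\xi t^{1/2}\kappa_c^{-4}D_j/D_i^c$.
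\end{itemize}
We sum the last bound over $j$ using \eqref{e:lac}, then over the $O(|\log t|)$ values of $i$, and then over $c$. It follows that there are $\mu,\tilde\mu\in S_1$ with $|\mu-\mu_*|\le t^{1/2}$ and $|\mu-\tilde\mu|\le t$ such that
\[
\nu_{\tilde\mu}(E_\mu)\le(C\xi+o(1))\,t^{1/2}|\log t| .
\]
Together with \eqref{e:own}, this gives
\[
\|h_\mu-h_{\tilde\mu}\|_1\ge\big(C^{-1}\xi^{1/2}-C\xi-o(1)\big)\,t^{1/2}|\log t| .
\]
Fixing $\xi$ small completes the proof.
\end{proof}

\begin{thebibliography}{BBS}

\bibitem[AGL]{AGL} J. F. Alves, D. Gama and S. Luzzatto, \emph{Statistical stability of interval maps with critical points and singularities}, arXiv:2302.09890.

\bibitem[ALV]{ALV} V. Ara\'ujo, S. Luzzatto and M. Viana, \emph{Invariant measures for interval maps with critical points and singularities}, Adv. Math. 221 (2009), 1428--1444.

\bibitem[AP]{AP} V. Ara\'ujo and M. J. Pacifico, \emph{Physical measures for infinite-modal maps}, Fund. Math. 203 (2009); arXiv:math/0411493.

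\bibitem[BBS]{BBS} V. Baladi, M. Benedicks and D. Schnellmann, \emph{Whitney--H\"older continuity of the SRB measure for transversal families of smooth unimodal maps}, Invent. Math. 201 (2015), 773--844.

\bibitem[BC1]{BC1} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. 122 (1985), 1--25.

\bibitem[BC2]{BC2} M. Benedicks and L. Carleson, \emph{The dynamics of the H\'enon map}, Ann. of Math. 133 (1991), 73--169.

\bibitem[BLS]{BLS} H. Bruin, S. Luzzatto and S. van Strien, \emph{Decay of correlations in one-dimensional dynamics}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 621--646.

\bibitem[GS]{GS} B. Gao and W. Shen, \emph{Summability implies Collet--Eckmann almost surely}, Ergodic Theory Dynam. Systems 34 (2014), 1184--1209.

\bibitem[Go]{Go} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.

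\bibitem[Ja]{Ja} M. Jakobson, \emph{Absolutely continuous invariant measures for one-parameter families of one-dimensional maps}, Comm. Math. Phys. 81 (1981), 39--88.

\bibitem[Ke]{Ke} G. Keller, \emph{Stochastic stability in some chaotic dynamical systems}, Monatsh. Math. 94 (1982), 313--333.

\bibitem[LY]{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.

\bibitem[NS]{NS} T. Nowicki and S. van Strien, \emph{Invariant measures exist under a summability condition for unimodal maps}, Invent. Math. 105 (1991), 123--136.

\bibitem[PRV]{PRV} M. J. Pacifico, A. Rovella and M. Viana, \emph{Infinite-modal maps with global chaotic behavior}, Ann. of Math. 148 (1998), 441--484.

\bibitem[Ru]{Ru} D. Ruelle, \emph{Structure and $f$-dependence of the a.c.i.m. for a unimodal map $f$ of Misiurewicz type}, Comm. Math. Phys. 287 (2009), 1039--1070.

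\bibitem[Ta]{Ta} H. Takahasi, \emph{Asymptotic likelihood of chaos for smooth families of circle maps}, arXiv:0908.0448.

\bibitem[TW]{TW} H. Takahasi and Q. Wang, \emph{Nonuniformly expanding 1D maps with logarithmic singularities}, arXiv:1106.1707.

\bibitem[Ts]{Ts} M. Tsujii, \emph{Positive Lyapunov exponents in families of one dimensional dynamical systems}, Invent. Math. 111 (1993), 113--137.

\bibitem[VO]{VO} M. Viana and K. Oliveira, \emph{Foundations of Ergodic Theory}, Cambridge University Press, 2016.

\bibitem[Yo]{Yo} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999), 153--188.

\end{thebibliography}

\end{document}
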